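\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gm}{g_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hone}{\mathscr H^1}

\title[A direct proof of entropy stability for products]{A direct proof of entropy stability for products of negatively curved symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold locally isometric to a product of negatively curved symmetric spaces of dimension at least $3$. H.~C.~Jang proved that metrics on $M$ of fixed volume whose entropy tends to the minimum converge to the model metric in the measured Gromov--Hausdorff topology, once subsets of vanishing volume are deleted. His proof goes through metric currents, Wenger's compactness theorem and the spherical Plateau problem.

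We give a short, self-contained proof that uses none of these. We lift finitely many geodesic segments through the barycenter map and attach almost all the volume to the lifted arcs as dead ends. We also give a short proof of Jang's result that the boundary area of the deleted subsets cannot be required to tend to zero.
\end{abstract}

\maketitle

\section{Introduction}
The volume entropy of a closed connected Riemannian manifold $(M,g)$ is the exponential growth rate
\[
h(g):=\lim_{R\to\infty}\frac1R\log\Vol(B(o,R),g)
\]
of balls in its universal cover. G.~Besson, G.~Courtois and S.~Gallot \cite{BCG95,BCG96} proved that in dimension at least $3$ a negatively curved locally symmetric metric is the unique minimizer of $h$ among metrics of the same volume. A gap in the Cayley case was repaired by Y.~Ruan \cite{Ruan}. C.~Connell and B.~Farb extended the result to products.

\begin{thm}[\textbf{Rigidity for products} \cite{CF}]\label{thm:CF}
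Let $M$ be a closed oriented $n$-manifold locally isometric to a product $(X_1,\bar g_1)\times\dots\times(X_k,\bar g_k)$, where $X_j$ is a negatively curved symmetric space of dimension $n_j\ge3$, maximal curvature $-1$ and entropy $h_j$. Put
\[
g_{\min}=\alpha_1^2\bar g_1\oplus\dots\oplus\alpha_k^2\bar g_k,\qquad
\alpha_j=\frac{h_j}{\sqrt{n_j}}\prod_{l=1}^k\Big(\frac{\sqrt{n_l}}{h_l}\Big)^{n_l/n}.
\]
Every metric $g$ on $M$ with the volume of $g_{\min}$ satisfies $h(g)\ge h(g_{\min})$, and equality forces $g$ to be isometric to $g_{\min}$.
\end{thm}

It is natural to ask what happens near equality. For hyperbolic manifolds this was studied under a lower Ricci bound in \cite{BBCG}. Without curvature bounds, long thin threads barely change the volume or the entropy, so part of the manifold has to be deleted. In rank one A.~Song obtained the following answer. Throughout, $(M\setminus Z,g)$ carries the volume measure of $g$ and the distance given by $g$-lengths of paths \emph{inside} $M\setminus Z$.

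\begin{thm}[\textbf{Stability in rank one} \cite{Song}]\label{thm:Song}
Let $(M,g_0)$ be closed, oriented, locally symmetric and negatively curved, with $\dim M\ge3$. If $\Vol(M,g_i)=\Vol(M,g_0)$ and $h(g_i)\to h(g_0)$, then $(M\setminus Z_i,g_i)\to(M,g_0)$ in the measured Gromov--Hausdorff topology for some smooth subsets $Z_i$ with $\Vol(Z_i,g_i)\to0$ and $\Area(\partial Z_i,g_i)\to0$.
\end{thm}

H.~C.~Jang \cite{Jang} showed that for products the assertion about areas fails, while the rest survives. We keep his lettering.

\begin{alphathm}[\cite{Jang}]\label{thm:A}
Let $(M,g_0)$ be a product of two closed hyperbolic manifolds of the same dimension $m\ge3$. There are metrics $g_i$ on $M$ with $\Vol(M,g_i)=\Vol(M,g_0)$ and $h(g_i)\to h(g_0)$ for which the conclusion of Theorem~\ref{thm:Song} is false.
\end{alphathm}

\begin{alphathm}[\cite{Jang}]\label{thm:B}
Let $M$ be as in Theorem~\ref{thm:CF} and put $\gm=\frac{h(g_{\min})^2}{4n}g_{\min}$. Let $g_i$ be Riemannian metrics on $M$ with $\Vol(M,g_i)=\Vol(M,\gm)$ and $h(g_i)\to h(\gm)$. Then there are smooth subsets $Z_i\subset M$ such that $\Vol(Z_i,g_i)\to0$ and $(M\setminus Z_i,g_i)\to(M,\gm)$ in the measured Gromov--Hausdorff topology.
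\end{alphathm}

Our purpose is to give a simple proof of Theorem~\ref{thm:B}, the main result of \cite{Jang}. The only earlier proof we know is the one given there, which follows \cite{Song}. It turns the $g_i$ into a minimizing sequence for the spherical Plateau problem and applies Wenger's compactness theorem for integral current spaces twice. It then compares the limit space with $M$, upgrades flat convergence to Gromov--Hausdorff convergence, and finally corrects the distances with a graph.

We build the graph first, and then no limit space is needed. The proof has three steps.
\begin{enumerate}
\item The barycenter map $F_i:(M,g_i)\to(M,\gm)$ has almost isometric differential on most of $M$, and bounded differential within a fixed distance of that part (Proposition~\ref{prop:map}).
\item By the coarea formula, almost every short geodesic segment lifts through $F_i$ to an arc of nearly the same length (Lemma~\ref{lem:lift}). Finitely many lifts already form a Gromov--Hausdorff approximation of $(M,\gm)$.
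\item Joining points to their nearest vertex by shortest geodesics adds almost all the volume to this graph. The added pieces are dead ends, so they create no shortcuts (Lemma~\ref{lem:fill}).
\end{enumerate}

The first step is a compressed form of the method of \cite{BCG95,CF}, with weights indexed by the fundamental group as in \cite{Song,Jang}. The local Lipschitz bound goes back to \cite[Section~7]{BCG95}. Lifting curves by the coarea formula is Song's idea \cite[proof of Proposition~1.4]{Song}, used there to study the limit space. Approximation by a graph over a net is standard \cite[Section~7.5]{BBI} and is also the last step in \cite{Jang}. What is new is the third step, together with the observation that the lifted arcs themselves give both distance bounds. Dong and Song \cite[Section~4]{DS} trim a domain by a different method, which assumes small boundary area.

We also include a short proof of the determinant inequality behind the barycenter method, which treats the Cayley plane together with the other rank one spaces. Jang's uniqueness theorem for spherical Plateau solutions \cite[Theorem~C]{Jang} is neither used nor reproved.

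Section~\ref{sec:prelim} fixes notation and proves the determinant inequality. Section~\ref{sec:bar} constructs the maps $F_i$, and Section~\ref{sec:stab} proves Theorem~\ref{thm:B}. Section~\ref{sec:ex}, which is independent of the others, proves Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}
For a subset $D$ of a Riemannian manifold, $d_D$ is the infimum of lengths of paths in $D$. For a linear map, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm.

\medskip
\textbf{Measured Gromov--Hausdorff convergence.} An \emph{$\eps$-isometry} is a map with $\eps$-dense image that changes distances by at most $\eps$. Compact metric measure spaces converge in the measured Gromov--Hausdorff topology if they admit Borel $\eps_i$-isometries to the limit, with $\eps_i\to0$, such that the push-forward measures converge weakly to the limit measure \cite[Chapter~27]{Villani}.

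\medskip
\textbf{Busemann functions in rank one.} Consider a negatively curved symmetric space of dimension $m\ge3$ and maximal curvature $-1$. For a unit vector $v$, the operator $R_v=-R(\cdot,v)v$ has eigenvalues $0,1,4$ with multiplicities $1,\,m-1-q,\,q$, where $q\in\{0,1,3,7\}$ and $m\ge q+3$. The entropy is $h=m-1+q$. At a point where a Busemann function has gradient $v$, its Hessian is
\[
A_v=R_v^{1/2}=I-v\otimes v+P_v,
\]
where $P_v$ is the orthogonal projection onto the $4$-eigenspace. These facts are classical; see \cite{BCG95,Ruan}.

The following estimate is due to \cite[Proposition~B.5]{BCG95} and, for the Cayley plane, to \cite{Ruan}. Its statement is unaffected by rescaling the metric. Our proof combines two standard devices: the concavity argument behind the Ball--Barthe inequality, and a quadratic majorant.

\begin{lemma}\label{lem:det}
Let $\sigma$ be a probability measure on the unit sphere of a tangent space, and put $H=m\int v\otimes v\,d\sigma$ and $K=\frac mh\int A_v\,d\sigma$. Then
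\[
\|K-I\|\le\|H-I\|,\qquad (\det H)^{1/2}\le e^{-|H-I|^2/(9mh)}\det K .
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_a\ge0$. Note that $\sum\lambda_a=m$. The formula $3P_v=R_v-|v|^2I+v\otimes v$ shows that $P_v$ is quadratic in $v$ and that $\langle P_vw,w\rangle=\langle P_wv,v\rangle$. Since $\tr P_w=q$ for unit $w$, we get
\[
hK=\sum_a(m-\lambda_a)\,e_a\otimes e_a+\sum_a\lambda_aP_{e_a},\qquad \sum_aP_{e_a}=qI .
\]
So for unit $w$, the number $\langle Kw,w\rangle$ is a weighted mean of the $\frac{m-\lambda_a}{m-1}$ and the $\lambda_a$, with weights $\frac{m-1}h\langle e_a,w\rangle^2$ and $\frac1h\langle P_{e_a}w,w\rangle$. This gives the first inequality.

For the second, we may assume $\det H>0$ and $H\ne I$. Put $\psi(\lambda)=\log\lambda-(m-1)\log\frac{m-\lambda}{m-1}$. Apply the concavity of $\log$ to the weighted mean, and sum over an orthonormal eigenbasis of $K$:
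\[
h\log\det K\ \ge\ (q+1)\log\det H-\sum_a\psi(\lambda_a)\ \ge\ \frac h2\log\det H-\sum_a\psi(\lambda_a).
\]
The last step uses $\det H\le1$ and $2(q+1)\le h$.

Define $t\in(0,1)$ by $|H-I|^2=m(m-1)t^2$. By Cauchy--Schwarz, $\lambda_a\le1+(m-1)t$ for all $a$. Take the quadratic polynomial that agrees with $\psi$ at $1+(m-1)t$ and is tangent to $\psi$ at $1-t$. Since $\psi'''>0$ on $(0,m)$, it lies above $\psi$ on $(0,1+(m-1)t]$. The $m$-tuple $(1+(m-1)t,1-t,\dots,1-t)$ has the same sum and the same sum of squares as $(\lambda_a)$. Hence
\begin{align*}
\sum_a\psi(\lambda_a)&\le\psi(1+(m-1)t)+(m-1)\psi(1-t)
=\log\frac{1+(m-1)t}{(1+\frac t{m-1})^{(m-1)^2}}\\
&\le(m-1)\log\frac{1+t}{(1+t/2)^2}\le-\frac{(m-1)t^2}9=-\frac{|H-I|^2}{9m},
\end{align*}
where the second line uses Bernoulli's inequality and $m\ge3$.
\end{proof}

\section{The barycenter map for products of negatively curved symmetric spaces}\label{sec:bar}
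In this section and the next we assume the hypotheses of Theorem~\ref{thm:B}. We write $d$ for the distance of $\gm$, and $\mu,\mu_i$ for the volume measures of $\gm,g_i$. Write $(M,\gm)=X/\Gamma$ with $X=X_1\times\dots\times X_k$. In this normalization the factor $X_j$ has entropy $2\sqrt{n_j}$, and $h(\gm)=2\sqrt n$.

\begin{proposition}\label{prop:map}
There are constants $L,r>0$ and, for all large $i$, smooth maps $F_i:(M,g_i)\to(M,\gm)$ and open sets $E_i\subset M$, $G_i=F_i^{-1}(E_i)$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(F_i)_\#\mu_i\to\mu$ in total variation;
\item each point of $E_i$ has exactly one preimage, and $\mu(M\setminus E_i)+\mu_i(M\setminus G_i)\to0$;
\item all singular values of $dF_i$ tend to $1$ uniformly on $G_i$;
\item $\|dF_i\|\le L$ on the open $r$-neighborhood $W_i$ of $G_i$ in $(M,g_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
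We mostly omit the index $i$. All terms $o(1)$ are uniform in the point.

\smallskip
\textbf{Step 1. Weights.} Fix $o\in X$. Choose $s=s_i>h(g_i)$ with $s_i\to2\sqrt n$, and let $w=e^{-s\operatorname{dist}_{g_i}(o,\cdot)/2}$ on $X$. Then $|dw|\le\frac s2w$ almost everywhere, and the $\Gamma$-invariant series $\sum_\gamma w(\gamma^{-1}y)^2$ converges locally uniformly. Mollifying $\max(w-\tau,0)$ for a small enough $\tau=\tau_i>0$ gives $u\in C_c^\infty(X)$ with
\[
|du|\le(\sqrt n+o(1))\,w,\qquad \sum_\gamma u(\gamma^{-1}y)^2\ge(1-o(1))\sum_\gamma w(\gamma^{-1}y)^2 .
\]
Let $f(y)=(f_\gamma(y))_\gamma$ be the radial projection of $(u(\gamma^{-1}y))_\gamma$ to the unit sphere of $\ell^2(\Gamma)$. The $f_\gamma$ are smooth, their supports are locally finite, and
\[
f_{\alpha\gamma}(\alpha y)=f_\gamma(y)\quad(\alpha\in\Gamma),\qquad \sum_\gamma f_\gamma^2=1,\qquad |df|^2=\sum_\gamma|df_\gamma|_{g_i}^2\le n+o(1).
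\]

\textbf{Step 2. The map and its differential.} For $\theta\in\Theta=\partial X_1\times\dots\times\partial X_k$ put $b_\theta(x)=\sum_j\sqrt{n_j}\,B_{\theta_j}(x_j)$. Here $B_{\theta_j}$ is the Busemann function of the $j$th factor of $(X,\gm)$ that vanishes at $o_j$. Let $\nu_z$ be the product of the visual probability measures seen from $z\in X$, and put
\[
\beta_\gamma=\int_\Theta b_\theta\,d\nu_{\gamma o}(\theta).
\]
This function has a critical point at $\gamma o$, and its Hessian is positive definite because $\ker A_v=\mathbb Rv$. So it tends to $+\infty$ at infinity. Let $F(y)$ be the unique critical point of the finite sum $\sum_\gamma f_\gamma(y)^2\beta_\gamma$. The map $F$ is smooth by the implicit function theorem.

An element $\alpha\in\Gamma$ can only permute factors of equal dimension, so $\beta_{\alpha\gamma}\circ\alpha-\beta_\gamma$ is constant. Thus $F$ is equivariant and descends to a map $F_i:M\to M$. This map is homotopic to the identity along geodesics, hence surjective.

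With $\sigma=\sum_\gamma f_\gamma(y)^2\nu_{\gamma o}$, define operators of trace $n$ on $T_{F(y)}X$ by
\[
H=\int_\Theta\nabla b_\theta\otimes\nabla b_\theta\,d\sigma,\qquad
K=\frac12\int_\Theta\Hess b_\theta\,d\sigma=\frac12\sum_\gamma f_\gamma^2\Hess\beta_\gamma .
\]
The operator $K$ is block diagonal, and the diagonal blocks $H_j,K_j$ are exactly as in Lemma~\ref{lem:det}. By Fischer's inequality $\det H\le\prod_j\det H_j$, there is $c=c(X)>0$ with
\begin{equation}\label{eq:det}
(\det H)^{1/2}\le e^{-c\sum_j|H_j-I|^2}\det K .
\end{equation}
Differentiating $\sum_\gamma f_\gamma^2\,\nabla\beta_\gamma(F)=0$ gives $K\,dF=-T\,df$, where $T\xi=\sum_\gamma\xi_\gamma f_\gamma\nabla\beta_\gamma$. By Cauchy--Schwarz, $TT^*\le H$ and $\det(T\,df)^2\le\det(TT^*)\det(df^*df)$. Also $\det(df^*df)\le(|df|^2/n)^n$. Writing $J=|\det dF|$, we obtain
\begin{equation}\label{eq:dF}
J\le(1+o(1))\frac{(\det H)^{1/2}}{\det K}\le1+o(1),\qquad
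|dF|^2\le(n+o(1))\,\|K^{-1}\|^2\,\|H\| .
\end{equation}

\textbf{Step 3. Proof of (a), (b) and (c).} Let $N(x)=\#F_i^{-1}(x)\ge1$. The area formula says that $(F_i)_\#(J\mu_i)=N\mu$. Since $J\le1+o(1)$ and $\mu_i(M)=\mu(M)$, it follows that
\[
\int|J-1|\,d\mu_i\to0,\qquad\int|N-1|\,d\mu\to0 .
\]
This gives (a). Choose $\eta_i\to0$ with $\mu_i\{J\le1-\eta_i\}\to0$, and put
\[
E_i=\{N=1\}\setminus F_i(\{J\le1-\eta_i\}).
\]
This set is open because $N$ is locally constant on the regular values. The area formula gives $\mu(M\setminus E_i)\to0$, and then (a) gives (b).

On $G_i$ we have $J\to1$ uniformly. By \eqref{eq:det} and \eqref{eq:dF}, $H_j\to I$ there. Hence $K\to I$ by Lemma~\ref{lem:det}, and then $\det H\to1$. Since $\tr H=n$, near equality in the arithmetic--geometric mean inequality forces $H\to I$. Now \eqref{eq:dF} gives $|dF|^2\le n+o(1)$ on $G_i$, and the same argument applied to $dF^*dF$ proves (c).

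\smallskip
\textbf{Step 4. Proof of (d).} Let $\kappa(y)\in(0,1]$ be the least eigenvalue of $K$. It is a locally Lipschitz function on $M$. By \eqref{eq:dF}, $|dF|\le C/\kappa$. The second and third covariant derivatives of $b_\theta$ are bounded, because isometries act transitively on $X\times\Theta$. Differentiating $K$ therefore gives
\[
|d\kappa|\le C'(|df|+|dF|)\le C''/\kappa
\]
almost everywhere, with constants independent of $i$. Thus $\kappa^2$ is uniformly Lipschitz on $(M,g_i)$. As $\kappa\to1$ on $G_i$, we have $\kappa\ge\frac12$, and so $|dF|\le2C$, within a fixed distance of $G_i$.
\end{proof}

\section{Proof of stability for products}\label{sec:stab}
From now on we use only Proposition~\ref{prop:map}, the inequality $n\ge3$, and the nonpositive curvature of $\gm$.

\subsection{Lifting geodesic segments}
Let $\rho$ be the injectivity radius of $(M,\gm)$. In the domain of $F_i$, the length measure $\Hone$ is taken with respect to $g_i$.

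\begin{definition}
A pair $(x,x')$ with $0<d(x,x')<\rho$ is \emph{liftable} if, for all large $i$, both points lie in $E_i$ and their preimages under $F_i$ are joined by a smooth embedded arc $c_i\subset W_i$, in such a way that
\[
\limsup_{i\to\infty}\Hone(c_i)\le d(x,x'),\qquad \Hone(c_i\setminus G_i)\to0 .
\]
\end{definition}

\begin{lemma}\label{lem:lift}
If the volumes in Proposition~\ref{prop:map}\textup{(b)} are summable in $i$, then almost every pair with $0<d(x,x')<\rho$ is liftable.
\end{lemma}

\begin{proof}
Let $\pi_x:B(x,\rho)\setminus\{x\}\to S_xM$ send a point to its direction from $x$. Nonpositive curvature gives $\|d\pi_x\|\le1/d(x,\cdot)$. For $v\in S_xM$ let $\ell_i(v)$ be the $\Hone$-measure of the part of $(\pi_x\circ F_i)^{-1}(v)$ lying in $W_i\setminus G_i$. By (d) and the coarea formula,
\[
\int_M\int_{S_xM}\ell_i(v)\,dv\,d\mu(x)\le L^{n-1}\int_{W_i\setminus G_i}\int_M\frac{d\mu(x)}{d(x,F_i(y))^{n-1}}\,d\mu_i(y)\le C\mu_i(M\setminus G_i).
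\]
The right side is summable. Using also the Borel--Cantelli lemma and Sard's theorem, we see that almost every pair $(x,x')$ has the following properties, where $v=\pi_x(x')$:
\begin{itemize}
\item $\ell_i(v)\to0$;
\item $x,x'\in E_i$ for all large $i$;
\item $v$ is a regular value of every $\pi_x\circ F_i$.
\end{itemize}
Fix such a pair and a large $i$. By (b), (c) and compactness, $F_i$ is a diffeomorphism over small neighborhoods of $x$ and $x'$. So the preimage of the geodesic segment $[x,x']$ is a compact $1$-manifold with exactly two boundary points. Let $c_i$ be the component that joins them.

The arc $c_i$ starts in $G_i$. To leave $W_i$ it would have to travel a length at least $r$ in $W_i\setminus G_i$, which is impossible once $\ell_i(v)<r$. Hence $c_i\subset W_i$ and $\Hone(c_i\setminus G_i)\le\ell_i(v)\to0$. Finally, $F_i$ maps $c_i\cap G_i$ injectively into $[x,x']$, so (c) gives $\Hone(c_i\cap G_i)\le(1+o(1))\,d(x,x')$.
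\end{proof}

\subsection{Attaching the volume}
The next lemma holds in any closed Riemannian manifold $(M,g)$ of dimension at least $3$. The arcs in it may intersect each other arbitrarily.

\begin{lemma}\label{lem:fill}
Let $\Lambda\subset M$ be a connected union of finitely many smooth compact arcs, and let $P\subset\Lambda$ be finite and $\eps$-dense in $(\Lambda,d_\Lambda)$. Let $U$ be the open $\eps$-neighborhood of $P$ in $(M,g)$. Then there is a compact connected smooth domain $D\supset\Lambda$ such that $\Vol(U\setminus D,g)<\eps$, the set $P$ is $2\eps$-dense in $(D,d_D)$, and $|d_D-d_\Lambda|\le\eps$ on $P\times P$.
\end{lemma}

\begin{proof}
Call $y\in U\setminus\Lambda$ \emph{visible} if there is only one shortest geodesic $\zeta_y$ from $y$ to the set $P$, and $\zeta_y$ meets $\Lambda$ only at its endpoint. Almost every $y\in U$ is visible. Indeed, $\zeta_y$ is unique wherever the Lipschitz function $\operatorname{dist}(\cdot,P)$ is differentiable. Suppose that $\zeta_y$ ends at $p$ and has an interior point on $\Lambda$. That point is not in the cut locus $\mathrm{Cut}(p)$. So the direction of $\zeta_y$ at $p$ lies in the image of $\Lambda\setminus(\{p\}\cup\mathrm{Cut}(p))$ under a smooth map to $S_pM$. This image is a null set because $\dim S_pM\ge2$. Hence such points $y$ form a null set.

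Choose a compact set $Q$ of visible points with $\Vol(U\setminus Q,g)<\eps$. For $p\in P$, let $\Sigma_p$ be the union of $\{p\}$ and all the $\zeta_y$, $y\in Q$, that end at $p$. Each $\Sigma_p$ is compact, since a limit of shortest geodesics to $P$ is again one. The $\Sigma_p$ are pairwise disjoint, since switching geodesics at a common point would give a point of $Q$ two shortest paths to $P$. Also $\Sigma_p\cap\Lambda=\{p\}$. So a path in the compact set
\[
\Sigma=\Lambda\cup\bigcup_{p\in P}\Sigma_p
\]
can enter or leave $\Sigma_p$ only through $p$. Thus $d_\Sigma=d_\Lambda$ on $P\times P$. Moreover, $P$ is $\eps$-dense in $(\Sigma,d_\Sigma)$.

It remains to thicken $\Sigma$. Let $O_\tau$ be its open $\tau$-neighborhood. By Arzel\`a--Ascoli and lower semicontinuity of length, $d_{O_\tau}\to d_\Sigma$ on the finite set $P\times P$ as $\tau\to0$. Fix $\tau$, smaller than $\eps$ and than the injectivity radius, such that $d_{O_\tau}\ge d_\Lambda-\eps$ on $P\times P$.

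Cover $\Sigma$ by finitely many closed balls of radius $\tau/4$ centered on $\Sigma$, and form their union one ball at a time. At each stage, increase the new radius slightly so that its sphere is transverse to the boundary of the domain already built. Then round off the corner outward. The rounding adds only points that are joined to the corner, inside the new domain, by paths as short as we wish. We obtain a compact smooth domain $D\supset\Sigma$ in which every point has $d_D$-distance less than $\tau$ from $\Sigma$. In particular $\Lambda\cup Q\subset D\subset O_\tau$, and all the assertions follow.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Delta=\operatorname{diam}(M,\gm)$ and $C_0=4\Delta+4L+6$. Fix $0<\eps<\min\{\frac14,\rho,\frac r2\}$. We claim that for all large $i$ there is a compact connected smooth domain $D\subset(M,g_i)$ such that
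\begin{equation}\label{eq:goal}
\mu_i(M\setminus D)<2\eps\quad\text{and}\quad F_i:(D,d_D)\to(M,d)\text{ is a $C_0\eps$-isometry}.
\end{equation}
Given the claim, let $\eps=\eps_i\to0$ slowly and put $Z_i=M\setminus D$. By (a), $(F_i)_\#(\mu_i|_D)\to\mu$ in total variation, and the theorem follows.

If the claim failed for infinitely many $i$, it would fail along a subsequence for which the volumes in (b) are summable. So we may assume that Lemma~\ref{lem:lift} applies.

\smallskip
\textbf{Step 1. The graph.} For large $l$, the $l$-tuples of distinct points whose open $\eps^2$-balls cover $(M,d)$ form a nonempty open subset of $M^l$. By Lemma~\ref{lem:lift} and Fubini's theorem, we can choose such a tuple $(x_1,\dots,x_l)$ so that
\begin{itemize}
\item $(x_a,x_b)$ is liftable whenever $0<d(x_a,x_b)<\eps$;
\item for each $a$, the pair $(x_a,x)$ is liftable for almost every $x\in B(x_a,\eps)$.
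\end{itemize}
The tuple does not depend on $i$. For large $i$, put $p_a=F_i^{-1}(x_a)\in G_i$ and $P=\{p_1,\dots,p_l\}$. Let $\Lambda\subset W_i$ be the union of the arcs that lift the pairs in the first item. Their number is fixed, so $\Hone(\Lambda\setminus G_i)\to0$. For large $i$ they are all shorter than $\eps$, so $P$ is $\eps$-dense in $(\Lambda,d_\Lambda)$.

\smallskip
\textbf{Step 2. Distances in the graph.} Cut a shortest geodesic from $x_a$ to $x_b$ into at most $2\Delta/\eps+1$ pieces of length at most $\eps/2$. Move each cut point by less than $\eps^2$ to a point of the tuple. Consecutive points are then less than $\eps$ apart. Concatenating the corresponding arcs shows that $\Lambda$ is connected, contains $P$, and satisfies
\[
d_\Lambda(p_a,p_b)\le d(x_a,x_b)+2\eps^2(2\Delta/\eps+1)+o(1).
\]
Conversely, a shortest path in $\Lambda$ from $p_a$ to $p_b$ is injective, so it spends a length at most $\Hone(\Lambda\setminus G_i)$ outside $G_i$. Applying $F_i$ to this path and using (c) and (d), we get
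\[
d(x_a,x_b)\le(1+o(1))\,d_\Lambda(p_a,p_b)+L\,\Hone(\Lambda\setminus G_i)=d_\Lambda(p_a,p_b)+o(1).
\]
Hence, for large $i$ and all $a,b$,
\begin{equation}\label{eq:graph}
|d_\Lambda(p_a,p_b)-d(x_a,x_b)|\le(4\Delta+1)\eps .
\end{equation}

\textbf{Step 3. The domain.} Let $U_i$ be the open $\eps$-neighborhood of $P$ in $(M,g_i)$. By the second item in Step~1, almost every $x\in M$ satisfies $F_i^{-1}(x)\subset U_i$ for all large $i$. Dominated convergence gives $\mu(F_i(M\setminus U_i))\to0$, and then (a) gives $\mu_i(M\setminus U_i)\to0$.

Let $D$ be the domain that Lemma~\ref{lem:fill} provides for $P\subset\Lambda\subset(M,g_i)$. Then $\mu_i(M\setminus D)<2\eps$ for large $i$. Each $y\in D$ satisfies $d_D(y,p_a)\le2\eps<r$ for some $a$, and then $d(F_i(y),x_a)\le2L\eps$ by (d). Combining this with \eqref{eq:graph} and with $|d_D-d_\Lambda|\le\eps$ on $P\times P$, we find
\[
|d_D(y,y')-d(F_i(y),F_i(y'))|\le4\eps+4L\eps+(4\Delta+2)\eps=C_0\eps\qquad(y,y'\in D).
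\]
Finally, $F_i(D)$ contains $x_1,\dots,x_l$, so it is $\eps$-dense. This proves \eqref{eq:goal}.
\end{proof}

\section{A counterexample to stability with small boundary area}\label{sec:ex}
As in \cite{Jang}, we shorten the first factor along a hypersurface. We also lengthen the second factor there, which makes the entropy bound immediate.

Write $(M,g_0)=(M_1\times M_2,\bar g_1\oplus\bar g_2)$, with distance $d_0$. Let $S\subset M$ be the product of $M_1$ with a small geodesic sphere in $M_2$. Choose smooth functions $a_i:M\to[1,\frac32]$ equal to $\frac32$ on $S$ and to $1$ outside the $\frac1i$-neighborhood of $S$. Put
\[
g_i=a_i^{-1}\bar g_1\oplus(2-a_i)^{-1}\bar g_2 .
\]
Then $\frac23g_0\le g_i\le2g_0$ and $\Vol(M,g_i)\to\Vol(M,g_0)$. To prove Theorem~\ref{thm:A} we rescale the $g_i$ to the volume of $g_0$. The scale factors tend to $1$, so they affect none of the limits below.

\subsection{Convergence of the entropy}
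On $\mathbb H^m\times\mathbb H^m$, let $r_1,r_2$ be the distances to a base point in the two factors. Almost everywhere, $|d(r_1+r_2)|_{g_i}^2=a_i+(2-a_i)=2$. So the $g_i$-ball of radius $R$ lies in $\{r_1+r_2\le\sqrt2R\}$, which has volume $O(R^2e^{\sqrt2(m-1)R})$. Hence $h(g_i)\le\sqrt2(m-1)=h(g_0)$. Since $g_0=g_{\min}$, Theorem~\ref{thm:CF} (applied to an oriented finite cover if necessary) gives $h(g_i)\to h(g_0)$.

\subsection{Failure of convergence}
Suppose that sets $Z_i$ as in Theorem~\ref{thm:Song} exist. We may take $D_i=M\setminus Z_i$ to be closed. Pass to a subsequence along which $\Vol(Z_i)$ and $\Area(\partial Z_i)$ are summable. Almost every point then lies in $D_i$ for all large $i$. For such points put
\[
\delta(x,y)=\limsup_{i\to\infty}d_{D_i}(x,y),
\]
with lengths measured in $g_i$. The function $\delta$ satisfies the triangle inequality.

\smallskip
\textbf{Step 1. There is a set $M'$ of full measure with $\delta\ge d_0$ on $M'\times M'$.} The unit vectors whose $g_0$-geodesic meets $\partial Z_i$ within time $\operatorname{diam}(M,g_0)$ have Liouville measure $O(\Area(\partial Z_i))$. By Borel--Cantelli, the shortest $g_0$-geodesic between almost every pair of points lies in $D_i$ for all large $i$. For almost every pair it also meets $S$ in a set of length zero, so its $g_i$-length tends to its $g_0$-length. Thus $\delta\le d_0$ almost everywhere.

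Measured Gromov--Hausdorff convergence implies that the $d_{D_i}$ are uniformly bounded and that $\iint_{D_i\times D_i}d_{D_i}\to\iint_{M\times M}d_0$. Fatou's lemma gives $\iint d_0\le\iint\delta$, so $\delta=d_0$ almost everywhere. Let $M'$ be the set of $x$ with $\delta(x,\cdot)=d_0(x,\cdot)$ almost everywhere. For $x,y\in M'$ and almost every $z$ we have $d_0(x,z)\le\delta(x,y)+d_0(y,z)$. Now let $z\to y$.

\smallskip
\textbf{Step 2. A shortcut survives.} Near a point of $S$, take a small coordinate cube $(s,t,w)\in\mathbb R\times\mathbb R\times\mathbb R^{2m-2}$ in which $S=\{t=0\}$ and $\partial_s$ is tangent to $M_1$. Arrange that $g_0$-lengths and distances there are Euclidean up to a factor $1.01$. By Sard's theorem, the coarea formula and Fubini's theorem, some square $\Pi=\{w=\mathrm{const}\}$ has the following properties:
\begin{itemize}
\item $\Pi$ is transverse to every $\partial Z_i$;
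\item the lengths $\ell_i$ of $\Pi\cap\partial Z_i$ are summable;
\item almost every point of $\Pi$ lies in $M'$.
\end{itemize}
The closed curves in $\Pi\cap\partial Z_i$ bound discs of total area $O(\ell_i^2)$. So almost every point of $\Pi$ lies outside these discs for all large $i$. Choose two such points $x,y\in M'$, very close to two given distinct points of $\Pi\cap S$. Let $c\subset\Pi$ run from $x$ straight to $S$, then along $S$, then straight to $y$. Since $1.01^2\sqrt{2/3}<0.9$, we can ensure that $c$ has $g_i$-length at most $0.9\,d_0(x,y)$ for every $i$.

For large $i$, the components of $\Pi\cap\partial Z_i$ that meet $c$ are too short to reach the edge of $\Pi$, so they are closed curves. For each outermost disc that they bound, replace the part of $c$ between its first entry and its last exit by an arc of the boundary curve. The new path starts in $D_i$ and never crosses $\partial Z_i$, so it lies in $D_i$. Its length is at most $0.9\,d_0(x,y)+O(\ell_i)$. Hence $\delta(x,y)\le0.9\,d_0(x,y)$, contradicting Step~1. This proves Theorem~\ref{thm:A}.\qed

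\end{document}
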